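\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,url}
\usepackage[round]{natbib}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Pn}{\mathrm P^{(n)}}
\newcommand{\oP}{o_{\mathrm P}}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\Sph}{\mathcal S^{p-1}}
\newcommand{\Ib}{\mathbf I_p}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Mb}{\mathbf M}
\newcommand{\Ob}{\mathbf O}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Smat}{\mathbf S}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Vb}{\mathbf V}
\newcommand{\Wb}{\mathbf W}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\eb}{\mathbf e}
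\newcommand{\mb}{\mathbf m}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\zb}{\mathbf z}
\newcommand{\thb}{{\bm\theta}}
\newcommand{\taub}{{\bm\tau}}
\newcommand{\psib}{{\bm\psi}}
\newcommand{\Pib}{{\bm\Pi}}
\newcommand{\Ups}{{\bm\Upsilon}}
\newcommand{\Delb}{{\bm\Delta}}
\newcommand{\Gamb}{{\bm\Gamma}}

\title{A Short Proof of the Limit Theorem\\ for Weak Principal Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider angular Gaussian experiments in which the two largest eigenvalues of the shape matrix may merge as the sample size grows. Paindaveine, Remy and Verdebout identified four asymptotic regimes for the log-likelihood ratios of the leading eigenvector, and derived an optimal sign test from this result. We give a short and self-contained proof of their theorem. Seen from the midpoint of the null and alternative directions, the log-likelihood ratio of one observation is, to first order, a product of two orthogonal coordinates of a uniform vector. Since a likelihood ratio has mean one, no second-order term needs to be computed. The outcome is a single expansion, with a remainder of order $n^{-1/2}$ in quadratic mean, from which the four regimes follow by substitution. As a complement, we prove the null and non-null properties of the feasible sign test, including a consistency step that the original argument leaves unproved.
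\end{abstract}

\noindent\emph{MSC:} Primary 62F05, 62H25; secondary 62E20.

\noindent\emph{Keywords:} Angular Gaussian distribution, limits of experiments, principal component analysis, spatial signs, weak identifiability.

\section{Introduction}

The eigenvectors of an elliptical distribution can be recovered from the directions of the observations alone. If $\Xb$ is centered elliptical with no atom at the origin, then its \emph{spatial sign} $\Xb/\|\Xb\|$ has an angular Gaussian distribution, whose parameter is the scatter matrix up to scale \citep{Tyl87b}. Inference based on signs therefore needs no moment assumptions. Shape estimation from signs is studied in \citet{Tyl87a} and \citet{Dum98}, tests of sphericity in \citet{HP06}, and tests on eigenvectors or eigenvalues in \citet{Tyl87b}, \citet{HPV10} and \citet{BV21}.

This note concerns the null hypothesis that the leading eigenvector is a given unit vector~$\thb_0$, a problem that goes back to \citet{And63}. The eigenvector is \emph{weakly identifiable} when the ratio of the two largest eigenvalues tends to one with the sample size~$n$. The behavior of sample eigenvalues in such situations was described by \citet{Tyl83}. The testing problem was treated with Gaussian methods by \citet{PRVa}, with signs by \citet{PRV}, hereafter PRV, and with ranks by \citet{PPV}.

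The central result of PRV is their Theorem~2.1.\footnote{Theorem numbers and comments on proofs refer to the arXiv version of PRV.} It expands the angular Gaussian log-likelihood ratios in four regimes of identifiability, and it yields both their test and its optimality. Their proof, the only one we know of, expands the logarithm to second order. The first-order sum is not centered, so its drift has to be extracted. The second-order sum is handled through Kronecker products and a law of large numbers for a $p^2\times p^2$ matrix of empirical fourth moments. Both sums are then evaluated regime by regime, and the Fisher information appears when they are added.

The proof below needs neither the drift, nor the second-order sum, nor separate computations in the various regimes. It rests on two remarks. First, the chord joining two unit vectors is orthogonal to their midpoint. This gives a first-order approximation of the log-likelihood ratio that is exactly centered and is valid whether or not the two vectors are close. Second, the identity $\E[e^{\ell}]=1$, satisfied by the log-likelihood ratio $\ell$, determines the contribution of the approximation error. The latter device is classical in Le Cam's theory; see \citet{Pol97} or the proof of Theorem~7.2 in \citet{vdV98}. We need only an elementary version for bounded functions, which we prove. Like PRV, we use the uniformity of the standardized signs, their fourth moments and the central limit theorem.

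The note is organized as follows. Section~\ref{sec:lim} states the theorem and the single expansion that implies it. Sections~\ref{sec:test} and~\ref{sec:prop} cover the four other theorems of PRV, which concern the feasible test, and Section~\ref{sec:concl} concludes. Proofs are in the appendices. Appendix~\ref{app:A} contains the whole proof of the main theorem and does not depend on the other two.

\section{One expansion for angular Gaussian experiments}
\label{sec:lim}

Fix $p\geq2$ and a vector $\thb_0$ in the unit sphere $\Sph$ of $\R^p$, and put $\Pib:=\Ib-\thb_0\thb_0'$. For a positive definite matrix $\Vb$, the angular Gaussian distribution is the law of $\Xb/\|\Xb\|$ when $\Xb\sim\mathcal N(\mathbf 0,\Vb)$. Its density with respect to the uniform distribution on $\Sph$ is
\begin{equation}
\label{dens}
\ub\mapsto(\det\Vb)^{-1/2}(\ub'\Vb^{-1}\ub)^{-p/2}.
\end{equation}
We write $\Pn_\Vb$ for the law of a random sample $\Ub_{n1},\ldots,\Ub_{nn}$ from this density, and let
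\[
\Smat_n(\Vb):=\frac1n\sum_{i=1}^n
\frac{\Vb^{-1/2}\Ub_{ni}\Ub_{ni}'\Vb^{-1/2}}{\|\Vb^{-1/2}\Ub_{ni}\|^2}.
\]
Square roots of matrices are the symmetric ones.

Let $\xi>0$, and let $(\delta_n)$ and $(\nu_n)$ be positive sequences with $\delta_n\xi<p$. Let $(\taub_n)$ be a bounded sequence in $\R^p$ for which $\thb_n:=\thb_0+\nu_n\taub_n$ has unit norm. The null and alternative single-spike shape matrices are
\begin{equation}
\label{shapes}
\Vb_{0n}:=\Big(1-\frac{\delta_n\xi}{p}\Big)\Ib+\delta_n\xi\,\thb_0\thb_0',
\qquad
\Vb_{1n}:=\Big(1-\frac{\delta_n\xi}{p}\Big)\Ib+\delta_n\xi\,\thb_n\thb_n'.
\end{equation}
They have the same eigenvalues $\lambda_{n1}>\lambda_{n2}=\cdots=\lambda_{np}$. Define
\[
\gamma_n:=1-\frac{\lambda_{n2}}{\lambda_{n1}}=\frac{p\delta_n\xi}{p+(p-1)\delta_n\xi},
\qquad
\Lambda_n:=\log\frac{d\Pn_{\Vb_{1n}}}{d\Pn_{\Vb_{0n}}},
\qquad
\Ups_n:=\sqrt n\,\big(p\Smat_n(\Vb_{0n})-\Ib\big).
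\]
Finally, $\mathbf K_p$ is the $p^2\times p^2$ commutation matrix and $\mathbf J_p:=(\mathrm{vec}\,\Ib)(\mathrm{vec}\,\Ib)'$. The theorem to be proved is the following.

\begin{Theor}[PRV, Theorem 2.1]
\label{main}
Under $\Pn_{\Vb_{0n}}$, as $n\to\infty$,
\begin{equation}
\label{clt}
\mathrm{vec}\,\Ups_n\stackrel{\mathcal D}{\to}
\mathcal N\Big(\mathbf 0,\frac{p}{p+2}(\mathbf I_{p^2}+\mathbf K_p+\mathbf J_p)-\mathbf J_p\Big),
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(i)] Let $\delta_n\equiv1$ and $\nu_n=1/(\sqrt n\gamma_n)$. With $\kappa:=\{(p+(p-1)\xi)/(p-\xi)\}^{1/2}$, put
\[
\Delb_n:=\kappa\,\Pib\Ups_n\thb_0,\qquad \Gamb:=\frac{p\kappa^2}{p+2}\,\Pib .
\]
Then $\Lambda_n=\taub_n'\Delb_n-\frac12\taub_n'\Gamb\taub_n+\oP(1)$ and $\Delb_n\stackrel{\mathcal D}{\to}\mathcal N(\mathbf 0,\Gamb)$.
\item[(ii)] Let $\delta_n\to0$, $\sqrt n\delta_n\to\infty$ and $\nu_n=1/(\sqrt n\gamma_n)$. Then the conclusions of (i) hold with $\kappa:=1$.
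\item[(iii)] Let $\delta_n=1/\sqrt n$, and let $\nu_n=1/(\sqrt n\gamma_n)$ or $\nu_n\equiv1/\xi$. Then
\[
\Lambda_n=\taub_n'\Ups_n\thb_0+\frac1{2\xi}\taub_n'\Ups_n\taub_n
-\frac{p}{2(p+2)}\Big(\|\taub_n\|^2-\frac{\|\taub_n\|^4}{4\xi^2}\Big)+\oP(1).
\]
\item[(iv)] Let $\sqrt n\delta_n\to0$ and let $(\nu_n)$ be bounded, for instance $\nu_n\equiv1/\xi$. Then $\Lambda_n=\oP(1)$.
\end{itemize}
\end{Theor}

The four expansions are instances of one formula. It involves the midpoint of $\thb_0$ and $\thb_n$ and two scale factors, namely
\[
\mb_n:=\thb_0+\tfrac12\nu_n\taub_n,
\qquad
\kappa_n:=(1-\gamma_n)^{-1/2},
\qquad
c_n:=\sqrt n\,\gamma_n\nu_n\kappa_n .
\]

\begin{Theor}
\label{master}
Assume that $\sup_n\gamma_n<1$ and $\gamma_n\nu_n=O(n^{-1/2})$. Then, under $\Pn_{\Vb_{0n}}$,
\begin{equation}
\label{one}
\Lambda_n=c_n\,\taub_n'\Ups_n\mb_n
-\frac{p\,c_n^2}{2(p+2)}\,\|\taub_n\|^2\Big(1-\frac{\nu_n^2}{4}\|\taub_n\|^2\Big)+R_n,
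\qquad \E[R_n^2]=O(1/n).
\end{equation}
\end{Theor}

This is stronger than Theorem~\ref{main} in two respects: the remainder comes with a rate, and $(\delta_n)$ need not belong to any one regime. The formula also explains the regimes. In (i) and (ii), the midpoint tends to $\thb_0$, so the random term is asymptotically linear in $\taub_n$. In (iii), the midpoint still depends on $\taub_n$ in the limit, which produces the quadratic random term. In (iv), $c_n$ tends to zero.

\section{The feasible sign test}
\label{sec:test}

We now drop the single-spike assumption. A \emph{null sequence} is any sequence $(\Vb_{0n})$ of symmetric matrices with trace $p$ and eigenvalues $\lambda_{n1}>\lambda_{n2}\geq\cdots\geq\lambda_{np}>0$ such that $\Vb_{0n}\thb_0=\lambda_{n1}\thb_0$. Eigenvalues may merge, and $\lambda_{np}$ may tend to zero, at any rate. We keep the definition of $\Ups_n$ and let
\[
T_n(\Vb):=np(p+2)\|\Pib\Smat_n(\Vb)\thb_0\|^2,
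\qquad\text{so that}\qquad
T_n(\Vb_{0n})=\frac{p+2}{p}\|\Pib\Ups_n\thb_0\|^2 .
\]

The unknown $\Vb_{0n}$ is estimated in PRV as follows. Let $\hat\Vb_n=\sum_j\hat\lambda_{nj}\hat\thb_{nj}\hat\thb_{nj}'$, with decreasing eigenvalues, be the estimator of \citet{Tyl87a}, which solves $\Smat_n(\hat\Vb_n)=\Ib/p$. Apply the Gram--Schmidt process to $\thb_0,\hat\thb_{n2},\ldots,\hat\thb_{np}$ to get $\tilde\thb_{n1}=\thb_0,\tilde\thb_{n2},\ldots,\tilde\thb_{np}$, and put $\tilde\Vb_{0n}:=\sum_j\hat\lambda_{nj}\tilde\thb_{nj}\tilde\thb_{nj}'$. Their test rejects for large values of $T_n(\tilde\Vb_{0n})$.

\begin{Theor}[PRV, Theorem 3.1]
\label{plug}
For every null sequence, $T_n(\tilde\Vb_{0n})-T_n(\Vb_{0n})=\oP(1)$ under $\Pn_{\Vb_{0n}}$.
\end{Theor}

Our proof replaces the original Kronecker product computation with a reflection symmetry. Both proofs need root-$n$ consistency of $\tilde\Vb_{0n}$, which PRV assert as a consequence of that of $\hat\Vb_n$. Under weak identifiability, this step requires an argument. Ignoring the trace normalization, take $\hat\Vb_n=\mathrm{diag}(2+\varepsilon,2,1)$ and $\thb_0=(\varepsilon,\sqrt{1-2\varepsilon^2},\varepsilon)'$. Then $\hat\Vb_n$ is within $O(\varepsilon)$ of a matrix with leading eigenvector $\thb_0$. Yet $\tilde\thb_{n2}\to\pm(1,0,1)'/\sqrt2$ as $\varepsilon\downarrow0$, so $\tilde\Vb_{0n}$ stays far from $\hat\Vb_n$. Lemmas~\ref{angle} and~\ref{cons} show that such configurations are unlikely and establish the required consistency.

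The next result compares the test with that of \citet{Tyl87b}, whose statistic is
\[
L_n:=\frac{np}{p+2}\big(\hat\lambda_{n1}\thb_0'\hat\Vb_n^{-1}\thb_0+\hat\lambda_{n1}^{-1}\thb_0'\hat\Vb_n\thb_0-2\big).
\]

\begin{Theor}[PRV, Theorem 3.2]
\label{tyler}
For every null sequence with $\liminf_n\lambda_{n1}/\lambda_{n2}>1$, we have $T_n(\tilde\Vb_{0n})-L_n=\oP(1)$ under $\Pn_{\Vb_{0n}}$.
\end{Theor}

\section{Asymptotic level and power of the test}
\label{sec:prop}

Under the null hypothesis, the limit law does not depend on the spectrum.

\begin{Theor}[PRV, Theorem 4.1]
\label{null}
For every null sequence, $T_n(\tilde\Vb_{0n})\stackrel{\mathcal D}{\to}\chi^2_{p-1}$ under $\Pn_{\Vb_{0n}}$.
\end{Theor}

Under the alternatives in \eqref{shapes}, the expansion \eqref{one} gives one non-centrality parameter for all regimes.

\begin{Theor}
\label{power}
In the setting of Theorem~\ref{master}, assume that
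\begin{equation}
\label{ncp}
\frac{p\,c_n^2}{p+2}\,\|\taub_n\|^2\Big(1-\frac{\nu_n^2}{2}\|\taub_n\|^2\Big)^2\Big(1-\frac{\nu_n^2}{4}\|\taub_n\|^2\Big)\to\zeta .
\end{equation}
Then, under $\Pn_{\Vb_{1n}}$, $T_n(\tilde\Vb_{0n})$ converges in law to the chi-square distribution with $p-1$ degrees of freedom and non-centrality parameter $\zeta$.
\end{Theor}

In regimes (i), (ii) and (iii) of Theorem~\ref{main}, $(c_n,\nu_n)$ tends to $(\kappa,0)$, $(1,0)$ and $(1,1/\xi)$, respectively, and $c_n\to0$ in regime (iv). For a convergent sequence $(\taub_n)$, substituting these limits gives the four parts of Theorem~4.2 of PRV. (The hypothesis of its last part is misprinted there; regime (iv) is meant.)

\section{Conclusions and final comments}
\label{sec:concl}

Weak identifiability does not call for a separate likelihood analysis in each regime. The argument uses only that $\gamma_n$ stays away from one and that the product $\gamma_n\nu_n$ of the relative eigengap and the size of the perturbation is $O(n^{-1/2})$. Once the expansion is written around the midpoint, it does not matter which factor is small.

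Two comments on scope are in order. First, the dimension is fixed, as in PRV, and our constants depend on it. Second, the proof exploits the boundedness of angular Gaussian log-likelihood ratios. It does not apply as it stands to the full elliptical experiments of \citet{PPV}, in which the radii are also observed.

\appendix

\section{Proofs of Theorems~\ref{main}--\ref{master}}
\label{app:A}

Under $\Pn_{\Vb_{0n}}$, the vectors $\Zb_i:=\Vb_{0n}^{-1/2}\Ub_{ni}/\|\Vb_{0n}^{-1/2}\Ub_{ni}\|$ are independent copies of a vector $\Zb$ that is uniform on $\Sph$, and $\Ups_n=n^{-1/2}\sum_i(p\Zb_i\Zb_i'-\Ib)$. We have $\E[\Zb\Zb']=\Ib/p$ and
\begin{equation}
\label{mom}
\E\Big[\prod_{k=1}^4\xb_k'\Zb\Big]
=\frac{(\xb_1'\xb_2)(\xb_3'\xb_4)+(\xb_1'\xb_3)(\xb_2'\xb_4)+(\xb_1'\xb_4)(\xb_2'\xb_3)}{p(p+2)} .
\end{equation}
Indeed, the numerator is the corresponding moment of a standard normal vector, whose norm is independent of its direction and has fourth moment $p(p+2)$. One lemma is needed.

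\begin{Lem}
\label{norm}
Let $\ell_n$ and $g_n$ be measurable real functions on $\Sph$ such that $\E[e^{\ell_n(\Zb)}]=1$, $\E[g_n(\Zb)]=0$, $\sup|g_n|=O(n^{-1/2})$ and $\sup|\ell_n-g_n|=O(1/n)$. Then
\[
\sum_{i=1}^n\ell_n(\Zb_i)=\sum_{i=1}^ng_n(\Zb_i)-\frac n2\,\E[g_n^2(\Zb)]+R_n,
\qquad \E[R_n^2]=O(1/n).
\]
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{norm}]
Put $r_n:=\ell_n-g_n$. Uniformly on $\Sph$, we have $e^{\ell_n}=1+g_n+r_n+\frac12g_n^2+O(n^{-3/2})$. Taking expectations gives $\E[r_n(\Zb)]+\frac12\E[g_n^2(\Zb)]=O(n^{-3/2})$. Hence $R_n=\sum_ir_n(\Zb_i)+\frac n2\E[g_n^2(\Zb)]$ has mean $O(n^{-1/2})$, and its variance is at most $n\sup r_n^2=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
Since $\thb_n$ and $\thb_0$ are the unit vectors $\mb_n\pm\frac12\nu_n\taub_n$,
\begin{equation}
\label{chord}
\taub_n'\mb_n=0,\qquad
\|\mb_n\|^2=1-\tfrac14\nu_n^2\|\taub_n\|^2,\qquad
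\thb_0'\taub_n=-\tfrac12\nu_n\|\taub_n\|^2,
\end{equation}
and $\thb_n\thb_n'-\thb_0\thb_0'=\nu_n(\taub_n\mb_n'+\mb_n\taub_n')$. The vector $\Ub_{ni}$ is proportional to $\Ab_n\Zb_i$, where
\[
\Ab_n:=(\Vb_{0n}/\lambda_{n2})^{1/2}=\Ib+(\kappa_n-1)\thb_0\thb_0' .
\]
Moreover, $\lambda_{n2}\Vb_{0n}^{-1}=\Ib-\gamma_n\thb_0\thb_0'$, $\lambda_{n2}\Vb_{1n}^{-1}=\Ib-\gamma_n\thb_n\thb_n'$ and $\det\Vb_{0n}=\det\Vb_{1n}$. Thus \eqref{dens} gives $\Lambda_n=\sum_i\ell_n(\Zb_i)$, with
\[
\ell_n(\zb):=-\frac p2\log\frac{\zb'\Ab_n\Vb_{1n}^{-1}\Ab_n\zb}{\zb'\Ab_n\Vb_{0n}^{-1}\Ab_n\zb}
=-\frac p2\log\big\{1-2\gamma_n\nu_n(\zb'\Ab_n\taub_n)(\zb'\Ab_n\mb_n)\big\}.
\]
Being a likelihood ratio, $e^{\ell_n(\Zb)}$ has mean one. Next,
\[
\Ab_n\taub_n=\taub_n-\tfrac12(\kappa_n-1)\nu_n\|\taub_n\|^2\thb_0,
\qquad
\Ab_n\mb_n=\kappa_n\mb_n-\tfrac12(\kappa_n-1)\nu_n\Pib\taub_n .
\]
Here $\kappa_n$, $\taub_n$ and $\mb_n$ are bounded, and $0\leq(\kappa_n-1)\nu_n\leq(\kappa_n^2-1)\nu_n=\kappa_n^2\gamma_n\nu_n=O(n^{-1/2})$. From $\log(1+x)=x+O(x^2)$ we therefore get, uniformly on $\Sph$,
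\[
\ell_n(\zb)=g_n(\zb)+O(1/n),
\qquad
g_n(\zb):=\frac{p\,c_n}{\sqrt n}(\taub_n'\zb)(\mb_n'\zb)=O(n^{-1/2}).
\]
Because $\taub_n'\mb_n=0$, we have $\E[g_n(\Zb)]=0$ and $\sum_ig_n(\Zb_i)=c_n\taub_n'\Ups_n\mb_n$, while \eqref{mom} gives $n\E[g_n^2(\Zb)]=p\,c_n^2\|\taub_n\|^2\|\mb_n\|^2/(p+2)$. Lemma~\ref{norm} now yields \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The central limit theorem and \eqref{mom} give \eqref{clt}, and also
\begin{equation}
\label{cltW}
\Pib\Ups_n\thb_0\stackrel{\mathcal D}{\to}\mathcal N\Big(\mathbf 0,\frac{p}{p+2}\Pib\Big),
\end{equation}
which is the claim on $\Delb_n$. In (i), $\gamma_n$ is a constant less than one, and in the other cases $\gamma_n\sim\xi\delta_n\to0$. The choices of $\nu_n$ ensure $\gamma_n\nu_n=O(n^{-1/2})$, so Theorem~\ref{master} applies. As $\Ups_n=\OP(1)$, it remains to substitute limits in \eqref{one}. In (i) and (ii), $c_n\to\kappa$ and $\nu_n\to0$, so that $\mb_n\to\thb_0$ and, by \eqref{chord}, $\taub_n=\Pib\taub_n+o(1)$. In (iii), $c_n\to1$ and $\nu_n\to1/\xi$. In (iv), $c_n\to0$.
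\end{proof}

\section{Proofs of Theorems~\ref{plug}--\ref{tyler}}
\label{app:B}

In this appendix, $(\Vb_{0n})$ is a null sequence, and stochastic statements are under $\Pn_{\Vb_{0n}}$ unless specified otherwise. The $\Zb_i$ are defined as before, so \eqref{clt} and \eqref{cltW} still hold. Matrix norms are operator norms, and matrix inequalities refer to the positive semidefinite order.

We use two classical properties of Tyler's estimator \citep{Tyl87a,Tyl87b,Dum98}. First, for an angular Gaussian sample of size $n>p(p-1)$, the equation $\Smat_n(\Vb)=\Ib/p$ almost surely has a positive definite solution, unique up to scale; the solution is consequently affine equivariant up to scale. Second, for the uniform sample $\Zb_1,\ldots,\Zb_n$, the solution $\Ib+\Eb_n$ with trace $p$ satisfies
\begin{equation}
\label{lin}
\sqrt n\,\Eb_n=\frac{p+2}{p}\,\Ups_n+\oP(1).
\end{equation}
Rescaling $\hat\Vb_n$ changes neither $T_n(\tilde\Vb_{0n})$ nor $L_n$, so we may take
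\begin{equation}
\label{equiv}
\hat\Vb_n=\Vb_{0n}^{1/2}(\Ib+\Eb_n)\Vb_{0n}^{1/2},
\quad\text{whence}\quad
(1-\|\Eb_n\|)\Vb_{0n}\leq\hat\Vb_n\leq(1+\|\Eb_n\|)\Vb_{0n}.
\end{equation}
In particular, $|\hat\lambda_{nj}/\lambda_{nj}-1|\leq\|\Eb_n\|$ for all $j$.

Put $a_j:=\thb_0'\hat\thb_{nj}$. Almost surely, $\hat\Vb_n$ has simple eigenvalues and $a_1\neq0$, so that $\tilde\Vb_{0n}$ is well defined. Indeed, both properties hold outside the zero set of the homogeneous polynomial $q(\Vb):=\det(\thb_0,\Vb\thb_0,\ldots,\Vb^{p-1}\thb_0)$. For each positive definite $\Vb$, we have $q(\Gb\Vb\Gb')\neq0$ for Lebesgue-almost every matrix $\Gb$. By Fubini's theorem and equivariance, $\Pn_{\Gb\Gb'}[q(\hat\Vb_n)=0]=0$ for some invertible $\Gb$, and all the laws $\Pn_\Vb$ have the same null sets.

Finally, let $\wb_n:=\Eb_n\thb_0+(1-\hat\lambda_{n1}/\lambda_{n1})\thb_0=\OP(n^{-1/2})$, so that $(\hat\Vb_n-\hat\lambda_{n1}\Ib)\thb_0=\lambda_{n1}^{1/2}\Vb_{0n}^{1/2}\wb_n$. We evaluate $\hat\lambda_{n1}^{-1}\|\hat\Vb_n^{-1/2}(\hat\Vb_n-\hat\lambda_{n1}\Ib)\thb_0\|^2$ by expanding the square, then in the eigenbasis of $\hat\Vb_n$, and then from \eqref{equiv}. This gives
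\begin{equation}
\label{three}
\frac{p+2}{np}L_n
=\sum_{k=2}^pa_k^2\Bigg(\sqrt{\frac{\hat\lambda_{n1}}{\hat\lambda_{nk}}}-\sqrt{\frac{\hat\lambda_{nk}}{\hat\lambda_{n1}}}\Bigg)^{2}
=\frac{\lambda_{n1}}{\hat\lambda_{n1}}\,\wb_n'(\Ib+\Eb_n)^{-1}\wb_n
=\OP(1/n).
\end{equation}

\begin{Lem}
\label{angle}
For every null sequence, $1/|a_1|=\OP(1)$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{angle}]
It suffices to find, in every subsequence, a further subsequence along which the claim holds. We may thus assume that, for some $k\in\{1,\ldots,p\}$, the sequence $\sqrt n(\lambda_{n1}-\lambda_{nj})$ is bounded for $j\leq k$ and tends to infinity for $j>k$. Let $\Vb_n^*$ be obtained from $\Vb_{0n}$ by raising $\lambda_{n2},\ldots,\lambda_{nk}$ to $\lambda_{n1}$.

Since $1\leq\lambda_{n1}\leq p$, we have $(1-O(n^{-1/2}))\Vb_n^*\leq\Vb_{0n}\leq\Vb_n^*$. The ratio $f_n$ of the densities \eqref{dens} at $\Vb_{0n}$ and $\Vb_n^*$ is therefore $1+O(n^{-1/2})$ uniformly. Under $\Pn_{\Vb_n^*}$, the likelihood ratio of the sample then has second moment $(1+\mathrm{Var}[f_n(\Ub_{n1})])^n\leq C$ for some constant $C$. By the Cauchy--Schwarz inequality, $(\Pn_{\Vb_{0n}}[A])^2\leq C\,\Pn_{\Vb_n^*}[A]$ for every event $A$. So it is enough to prove the claim under $\Pn_{\Vb_n^*}$.

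Under this law, we scale $\hat\Vb_n$ as in \eqref{equiv} with $\Vb_n^*$ in place of $\Vb_{0n}$. Then
\[
\|(\Vb_n^*-\lambda_{n1}\Ib)\hat\thb_{n1}\|\leq\|\Vb_n^*-\hat\Vb_n\|+|\hat\lambda_{n1}-\lambda_{n1}|=\OP(n^{-1/2}).
\]
By the choice of $k$, it follows that $\|\Mb_n\hat\thb_{n1}\|=1+\oP(1)$, where $\Mb_n$ is the orthogonal projection onto the $k$-dimensional leading eigenspace of $\Vb_n^*$. This space contains $\thb_0$, and its orthogonal transformations preserve $\Pn_{\Vb_n^*}$. By equivariance, $|a_1|/\|\Mb_n\hat\thb_{n1}\|$ is distributed as the absolute value of one coordinate of a uniform vector on $\mathcal S^{k-1}$. This law does not depend on $n$ and has no atom at zero, which proves the claim.
\end{proof}

\begin{Lem}
\label{cons}
For every null sequence, $\Vb_{0n}^{-1/2}\tilde\Vb_{0n}\Vb_{0n}^{-1/2}=\Ib+\OP(n^{-1/2})$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{cons}]
Use the basis $\eb_j:=\hat\thb_{nj}$. In this basis, $\hat\Vb_n$ is diagonal, $\thb_0=(a_1,\ldots,a_p)'$, and $\tilde\Vb_{0n}=\Qb\hat\Vb_n\Qb'$, where $\Qb$ is the orthogonal matrix with columns $\tilde\thb_{nj}$. For $j\geq2$, put $\vb_j:=a_1\eb_1+\sum_{k>j}a_k\eb_k$. The vector $\eb_j-a_j\vb_j/\|\vb_j\|^2$ lies in the span of $\thb_0,\eb_2,\ldots,\eb_j$ and is orthogonal to $\thb_0,\eb_2,\ldots,\eb_{j-1}$, so it is proportional to $\tilde\thb_{nj}$. Its norm is at least one, and $\|\vb_j\|\geq|a_1|$. Hence $|Q_{ij}|\leq|a_ia_j|/a_1^2$ for $i\neq j$. This also holds for $j=1$, since $Q_{i1}=a_i$.

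Let $i\neq j$ and $k:=\max(i,j)$. Both $1$ and $(\hat\lambda_{nj}/\hat\lambda_{ni})^{1/2}$ lie between $(\hat\lambda_{nk}/\hat\lambda_{n1})^{1/2}$ and its reciprocal, so
\[
|Q_{ij}|\,\Bigg|\sqrt{\frac{\hat\lambda_{nj}}{\hat\lambda_{ni}}}-1\Bigg|
\leq\frac{|a_k|}{a_1^2}\Bigg(\sqrt{\frac{\hat\lambda_{n1}}{\hat\lambda_{nk}}}-\sqrt{\frac{\hat\lambda_{nk}}{\hat\lambda_{n1}}}\Bigg)
=\OP(n^{-1/2})
\]
by \eqref{three} and Lemma~\ref{angle}. In other words, $\hat\Vb_n^{-1/2}\Qb\hat\Vb_n^{1/2}=\Qb+\OP(n^{-1/2})$. Multiplying this matrix by its transpose shows that $(1-\eta_n)\hat\Vb_n\leq\tilde\Vb_{0n}\leq(1+\eta_n)\hat\Vb_n$ with $\eta_n=\OP(n^{-1/2})$. Together with \eqref{equiv}, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plug}]
We follow the familiar principle that estimating a parameter is harmless when the mean of the statistic does not depend on it \citep{Ran82}. Put
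\[
\psib(\xb):=\frac{(\thb_0'\xb)\,\Pib\xb}{\|\xb\|^2},
\qquad
\Fb_n(\Bb):=\frac1{\sqrt n}\sum_{i=1}^n\psib(\Bb\Zb_i),
\]
so that $T_n(\Vb)=p(p+2)\|\Fb_n(\Vb^{-1/2}\Vb_{0n}^{1/2})\|^2$. Consider the polar decomposition $\tilde\Vb_{0n}^{-1/2}\Vb_{0n}^{1/2}=\Ob_n\Bb_n$. By Lemma~\ref{cons},
\[
\Bb_n=(\Vb_{0n}^{1/2}\tilde\Vb_{0n}^{-1}\Vb_{0n}^{1/2})^{1/2}=\Ib+\OP(n^{-1/2}).
\]
Since $\thb_0$ is an eigenvector of both $\Vb_{0n}$ and $\tilde\Vb_{0n}$, the matrix $\Bb_n$ commutes with $\Pib$ and the orthogonal matrix $\Ob_n$ fixes $\thb_0$. Thus $\psib(\Ob_n\xb)=\Ob_n\psib(\xb)$, and $T_n(\tilde\Vb_{0n})=p(p+2)\|\Fb_n(\Bb_n)\|^2$.

The function $\psib$ has bounded first and second derivatives near $\Sph$. Writing $D\psib$ for its Jacobian matrix, we obtain
\[
\Fb_n(\Bb_n)=\Fb_n(\Ib)+\mathcal L_n\big(\sqrt n(\Bb_n-\Ib)\big)+\OP(n^{-1/2}),
\qquad
\mathcal L_n(\Hb):=\frac1n\sum_{i=1}^nD\psib(\Zb_i)\Hb\Zb_i .
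\]
Let $\Hb$ be a fixed matrix commuting with $\Pib$. The reflection $\zb\mapsto\zb-2(\thb_0'\zb)\thb_0$ changes the sign of $\psib(\zb+t\Hb\zb)$, hence also that of its derivative $D\psib(\zb)\Hb\zb$ at $t=0$. It preserves the law of $\Zb$, so $\mathcal L_n(\Hb)=\oP(1)$ by the law of large numbers. Apply this to a basis of the space of matrices commuting with $\Pib$. By linearity, $\mathcal L_n(\sqrt n(\Bb_n-\Ib))=\oP(1)$. Since $\Fb_n(\Ib)=\Pib\Ups_n\thb_0/p=\OP(1)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tyler}]
With probability tending to one, $\hat\lambda_{n1}/\hat\lambda_{n2}$ exceeds some constant larger than one. So \eqref{three} gives $a_k^2=\OP(1/n)$ for $k\geq2$, and
\[
\thb_0'\wb_n=\frac{\thb_0'\hat\Vb_n\thb_0-\hat\lambda_{n1}}{\lambda_{n1}}
=\sum_{k=2}^pa_k^2\,\frac{\hat\lambda_{nk}-\hat\lambda_{n1}}{\lambda_{n1}}=\OP(1/n).
\]
Hence $\wb_n=\Pib\Eb_n\thb_0+\OP(1/n)$. By \eqref{three} and \eqref{lin},
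\[
L_n=\frac{p+2}{p}\|\Pib\Ups_n\thb_0\|^2+\oP(1)=T_n(\Vb_{0n})+\oP(1),
\]
and Theorem~\ref{plug} completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{null}--\ref{power}}

\begin{proof}[Proof of Theorem~\ref{null}]
Put $\Wb_n:=\sqrt{(p+2)/p}\;\Pib\Ups_n\thb_0$. Theorem~\ref{plug} gives $T_n(\tilde\Vb_{0n})=\|\Wb_n\|^2+\oP(1)$. By \eqref{cltW}, $\Wb_n\stackrel{\mathcal D}{\to}\mathcal N(\mathbf 0,\Pib)$, and $\Pib$ is an orthogonal projection of rank $p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Arguing along subsequences, we may assume that $c_n\taub_n$ and $\mb_n$ converge. By \eqref{clt} and \eqref{one}, $(\Wb_n,\Lambda_n)$ is then asymptotically normal under $\Pn_{\Vb_{0n}}$, and the asymptotic mean of $\Lambda_n$ is minus half its asymptotic variance. By \eqref{mom} and \eqref{chord}, the asymptotic covariance $\bm\mu$ of $\Wb_n$ and $\Lambda_n$ is the limit of
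\[
\sqrt{\frac p{p+2}}\,c_n\Pib\big\{(\thb_0'\mb_n)\taub_n+(\thb_0'\taub_n)\mb_n\big\}
=\sqrt{\frac p{p+2}}\,c_n\Big(1-\frac{\nu_n^2}{2}\|\taub_n\|^2\Big)\Pib\taub_n .
\]
Since $\|\Pib\taub_n\|^2=\|\taub_n\|^2(1-\frac14\nu_n^2\|\taub_n\|^2)$, condition \eqref{ncp} says that $\|\bm\mu\|^2=\zeta$. In this situation, Le Cam's first and third lemmas \citep[Examples~6.5 and~6.7]{vdV98} state that $\Pn_{\Vb_{1n}}$ is contiguous to $\Pn_{\Vb_{0n}}$ and that $\Wb_n\stackrel{\mathcal D}{\to}\mathcal N(\bm\mu,\Pib)$ under $\Pn_{\Vb_{1n}}$. By contiguity, $T_n(\tilde\Vb_{0n})=\|\Wb_n\|^2+\oP(1)$ also holds under $\Pn_{\Vb_{1n}}$. As $\Pib\bm\mu=\bm\mu$, the result follows.
\end{proof}

\end{document}
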